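\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
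\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Inverse scattering by surface waves alone]%
{Inverse scattering by surface waves alone: uniqueness for
three-dimensional linear water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study linear water waves in a three-dimensional layer of finite depth,
perturbed in a bounded region by a relief of the seabed and by fixed rigid
bodies. At every frequency only the surface wave propagates, so the far field
at that frequency contains none of the remaining modes. We prove that the
scattering amplitude on an arbitrarily short interval of frequencies
determines every perturbation lying above the mid-depth plane, and likewise
every perturbation lying below it. No condition is imposed on slopes,
horizontal size, convexity or topology. For perturbations of arbitrary height
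we prove that a generic one is determined among all perturbations, and that
none is invisible on an interval of frequencies. The proofs rest on the
monodromy of the dispersion relation, which permutes the surface mode with the
evanescent modes. It turns the surface data into nonlinear identities between
the evanescent channels. From these we extract a single wave which the two
configurations scatter identically.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and Aim}

An impedance condition $\partial_\nu u=\alpha u$ with $\alpha>0$ binds a wave
to the boundary. Watanabe \cite{W1,W2} developed the scattering theory of a
locally perturbed half-space with this condition. Under two geometric
hypotheses he proved that the bulk and surface channels together determine the
perturbation. The proof passes through a Rellich-type theorem, which is lost
when the bulk channel is closed. He asks in \cite[\S7.4]{W2} whether the
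surface channel can determine the geometry by itself.

We take up this question for the classical problem in which the surface
channel is the only open one at \emph{every} frequency, that of linear water
waves \cite{KMV}. Points of $\R^3$ are written $(x,z)$ with $x\in\R^2$. The
undisturbed sea is the layer $L=\R^2\times(0,1)$, its depth being the unit of
length. The fluid occupies a domain $\Om\subset\{z<1\}$ which differs from $L$
in a bounded set, and the velocity potential solves
\begin{equation}\label{eq:ww}
  \Delta u=0\ \text{ in }\Om,\qquad
  \partial_z u=Ku\ \text{ on }\Gamma,\qquad
  \partial_\nu u=0\ \text{ on }\partial\Om\setminus\Gamma .
\end{equation}
Here $\Gamma=\partial\Om\cap\{z=1\}$ is the free surface. The impedance $K>0$
is the square of the angular frequency divided by gravity, and we refer to it
simply as the frequency.

The modes of $L$ have the vertical profile $\cosh kz$, where $k$ is a root of
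\begin{equation}\label{eq:disp}
  k\tanh k=K .
\end{equation}
Up to sign there is one real root, the surface mode. All other roots are
imaginary, and their modes decay exponentially in $|x|$. For the root $k>0$
and an incident direction $\theta'\in S^1$, the outgoing solution satisfies
\begin{equation}\label{eq:amp}
  u(r\theta,z)=\Bigl(e^{ikr\theta\cdot\theta'}
    +A(K;\theta,\theta')\,\frac{e^{ikr}}{\sqrt r}\Bigr)\cosh kz+O(r^{-3/2}).
\end{equation}
It exists and is unique for $K$ outside a discrete exceptional set. The
\emph{scattering amplitude} $A$ is all that a distant observer can record. We
ask three questions about it.
\begin{enumerate}
  \item[(Q1)] Does it determine a structure near the surface, or the relief of
  the seabed?
  \item[(Q2)] Does it determine the domain when nothing is known in advance
  about the perturbation?
  \item[(Q3)] Can a perturbation be invisible on a band of frequencies?
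\end{enumerate}

\subsection{Main Results}

A domain is \emph{admissible} if it satisfies Assumption~\ref{ass:geom}.
Roughly, it is connected, Lipschitz and piecewise $C^2$. Its
\emph{perturbation} $\Sigma$ is the closure of
$(\Om\setminus L)\cup(L\setminus\Om)$. Two admissible domains \emph{have the
same data} if their amplitudes agree, for all $\theta,\theta'\in S^1$, at all
non-exceptional $K$ in some nonempty open interval $I\subset(0,\infty)$. Since
$A$ is analytic in the directions, an open set of pairs $(\theta,\theta')$
gives the same information.

\begin{mainthm}[Uniqueness; Theorems~\ref{thm:upper} and \ref{thm:lower}]
\label{main:1}
Let $\Om_1,\Om_2$ be admissible, and assume one of the following.
\begin{enumerate}
  \item[\textup{(i)}] Both perturbations lie in $\{z>\frac12\}$.
  \item[\textup{(ii)}] Both perturbations lie in $\{z<\frac12\}$.
\end{enumerate}
If $\Om_1$ and $\Om_2$ have the same data, then $\Om_1=\Om_2$.
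\end{mainthm}

This answers (Q1). Case (i) covers any finite collection of fixed bodies,
submerged or piercing the surface, whose draft is less than half the depth.
Case (ii) covers any relief which stays below mid-depth, with overhangs, caves,
detached bodies and trenches of unlimited depth.

For (Q2) let $\Om$ be any admissible domain. It may contain islands, piles,
floating structures and seabed relief at the same time. Let $D\subset\R^2$ be
a closed disc containing the horizontal projection of $\Sigma$, and let $D'$
be any closed disc disjoint from $D$. Let $\mathfrak B$ be the closure of
$C_c^\infty(\operatorname{int}D')$ in $C^2(\R^2)$. For small $h\in\mathfrak B$
let $\Om_h$ be obtained from $\Om$ by replacing the flat bed over $D'$ by the
graph $z=h(x)$.

\begin{mainthm}[Generic uniqueness at any height; Theorem~\ref{thm:generic}]
\label{main:2}
There are $\eps>0$ and a residual subset $\mathcal G$ of
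$\{h\in\mathfrak B:\|h\|_{C^2}<\eps\}$ with the following property. For
$h\in\mathcal G$, the only admissible domain with the same data as $\Om_h$ is
$\Om_h$ itself.
\end{mainthm}

The competing domain is not assumed generic, close to $\Om_h$, or confined in
any way. The answer to (Q3) needs no hypothesis beyond admissibility.

\begin{mainthm}[No invisibility on a band; Theorem~\ref{thm:invisible}]
\label{main:3}
If the amplitude of an admissible domain $\Om$ vanishes on an interval of
frequencies, then $\Om=L$.
\end{mainthm}

\subsection{Method}

Let $T(k,k')$ be the transition matrix from the mode $k'$ to the mode $k$. It
acts on the angular Fourier coefficients. The data give $T(k,k)$ for the
surface mode only. Schiffer's argument needs one incident wave whose scattered
fields in the two domains agree in all modes. Three steps lead from the first
to the second.

\subsubsection*{The evanescent modes as branches of the surface mode}
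The roots of \eqref{eq:disp} collide in pairs at non-real frequencies, where
\eqref{eq:ww} is coercive. Loops around these frequencies realize every finite
permutation of the modes (Lemma~\ref{lem:monodromy}). An analytic identity
involving the surface mode therefore holds for any other mode in its place.

\subsubsection*{Crossing the continuous spectrum}
Continuation across the positive axis changes the radiation condition in the
surface channel. By alternating crossings and permutations we change it any
number of times in any finite set of channels. An interpolation in these
integers shows that the data determine all symmetrized products
\[
  \sum_{\pi}T(k_0,k_{\pi(1)})\,T(k_{\pi(1)},k_{\pi(2)})\cdots T(k_{\pi(p)},k_0)
\]
(Theorem~\ref{thm:loops}). Under the hypotheses of Main Theorem~\ref{main:1}, a
second interpolation frees the $k_i$ from the dispersion relation.

\subsubsection*{From quadratic to linear information}
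The products determine $T(k,k')$ on an eigenspace of $T(k',k')$ only up to a
rotation. For a simple eigenvalue the rotation is trivial and the proof ends.
Above mid-depth such an eigenvalue appears at $k'=0$. Below mid-depth it need
not, because the constant potential is not scattered. There the eigenvalues
for small $k'$ form clusters of sizes $2,3,2,2,\dots$. A rotation of $\R^3$
has an axis and a nontrivial rotation of $\R^2$ has none. This decouples the
cluster of size three from the others, and Liouville's theorem then removes
the rotation.

\subsection{Novelty and Relation to Earlier Work}

\subsubsection*{Inverse problems for water waves}
The uniqueness theorems known to us use the near field. Fontelos, Lecaros,
L\'opez-R\'ios and Ortega \cite{FLLO} and Lamsahel and Rosier \cite{LR}
determine the bottom from Cauchy data of the potential on part of the free
surface, for the nonlinear equations. Kirkeby \cite{Ki} uses the wave field on
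an open set, within the mild-slope approximation. Cauchy data contain the
evanescent modes, and the amplitude at a given frequency does not. In the
opposite direction, Bonnet-Ben Dhia, Nazarov and Taskinen \cite{BNT} construct
two-dimensional bottoms which are invisible at given frequencies, and Porter
and Newman \cite{PN} give numerical evidence for cloaking at one frequency in
three dimensions. By Main Theorem~\ref{main:3}, such a three-dimensional cloak
cannot be exact on a band. We know of no earlier theorem determining a
three-dimensional seabed or body from the far field of \eqref{eq:ww}.

\subsubsection*{Waveguides}
Eskin, Ralston and Yamamoto \cite{ERY} and Isozaki, Kurylev and Lassas
\cite{IKL} recover evanescent data by analytic continuation in the frequency.
In their settings every mode propagates at high frequency and is measured
there. For water waves no evanescent mode ever propagates.

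\subsubsection*{Borrowed ideas}
That the eigenvalues of a Sturm--Liouville problem can be branches of a single
analytic function of a parameter is familiar from Bender and Wu \cite{BW}. For
an impedance parameter the collisions are the exceptional points of duct
acoustics, see \cite{BP,BKL}. The sign argument of \S\ref{sec:generic} is
modelled on the fact that principal minors determine a symmetric matrix up to
conjugation by signs \cite{ES}. The density argument there follows the pattern
of Uhlenbeck \cite{Uh}. The last step is Schiffer's argument
\cite[\S5.1]{CK}, with sets of finite perimeter used as in Ramm \cite{Ra}. The
comparison with the flat geometry through a cut-off is standard and is arranged
as in \cite{W2}. The contributions of this paper are Theorem~\ref{thm:loops}
and the passage from it to a common wave.

\subsection{The Mid-Depth Plane and Open Problems}

For perturbations which meet the plane $z=\frac12$, or have parts on both
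sides of it, we prove uniqueness only generically. Whether it holds for all of
them is not decided here. Finite depth is essential to the method, since the
evanescent roots disappear in deep water. In two dimensions and infinite depth
uniqueness in fact fails. A submerged circle reflects at no frequency
\cite{Ur}, so its horizontal position cannot be read from the scattering
matrix.

We use an interval of frequencies, and we use that the impedance varies with
the frequency. The single-energy problem for the half-space stated in
\cite[\S7.4]{W2} is therefore not addressed. We prove no stability estimate.

\subsection{Organization of the Paper}

Section~\ref{sec:setting} defines the transition matrices and reduces
uniqueness to the existence of one common wave. Section~\ref{sec:loops}
computes the monodromy, derives the identities between evanescent channels and
proves Main Theorem~\ref{main:3}. Section~\ref{sec:half} proves Main
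Theorem~\ref{main:1}, and Section~\ref{sec:generic} proves Main
Theorem~\ref{main:2}. These two sections are independent of each other.
Appendix~\ref{app:lap} contains the continuation across the positive axis.

\section{The Perturbed Layer and the Transition Matrices}
\label{sec:setting}

This section contains the direct theory. All pairings are bilinear, and
$X^\tp$ is the transpose of $X$. A matrix is \emph{scalar} if it is a multiple
of the identity.

\subsection{The Perturbed Layer}

\begin{assumption}[Admissible domains]\label{ass:geom}
The set $\Om\subset\{z<1\}$ is open and connected, with Lipschitz boundary.
\begin{enumerate}
  \item[(G1)] There is a finite union $\mathcal E$ of compact $C^1$ arcs, the
  edges, such that near each point of $\partial\Om\setminus\mathcal E$ the
  boundary is either the plane $z=1$ or a $C^2$ surface in $\{z<1\}$.
  \item[(G2)] The perturbation $\Sigma$ is compact.
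\end{enumerate}
\end{assumption}

Problem \eqref{eq:ww} is understood weakly, through the form
\[
  \mathfrak a_K(u,v)=\int_\Om\nabla u\cdot\nabla v-K\int_\Gamma uv .
\]
The square of the $H^1(\Om)$ norm is equivalent to
$\int_\Om|\nabla u|^2+\int_\Gamma|u|^2$. This follows by vertical integration
in the flat part and by Poincar\'e's inequality in the remaining bounded part.
Hence $|\mathfrak a_K(u,\bar u)|\ge c_K\|u\|^2_{H^1(\Om)}$ for
\[
  K\in\cP:=\C\setminus[0,\infty).
\]
By the Lax--Milgram lemma the form is invertible on $H^1(\Om)$, and its
inverse is holomorphic in $K\in\cP$.

\subsection{Incident Waves and the Transition Form}

If the perturbation avoids one boundary plane of $L$, an incident wave need
not satisfy the boundary condition on that plane. We therefore use three
settings. Choose a closed disc $D$ containing the horizontal projection of
$\Sigma$, and a radial $\chi_1\in C_c^\infty(\R^2)$ equal to $1$ near $D$.
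Put $\chi=1-\chi_1(x)\chi_2(z)$ with $\chi_2$ smooth and as follows.

\begin{definition}[The three settings]
An \emph{incident wave} is a harmonic function $U$ on $\R^3$, subject to the
conditions listed here.
\begin{enumerate}
  \item[(a)] In the \emph{general setting} $\chi_2=1$ and $Q=D\times\R$. We
  require $\partial_zU=0$ on $z=0$ and $\partial_zU=KU$ on $z=1$. Such a wave
  is called \emph{modal}.
  \item[(b)] In the \emph{lower setting}
  $\Sigma\subset Q=D\times(-\infty,d']$, where $0<d'<d<\frac12$. We take
  $\chi_2=1$ near $(-\infty,d']$ and $\chi_2=0$ on $[d,\infty)$, and require
  only $\partial_zU=0$ on $z=0$.
  \item[(c)] In the \emph{upper setting}
  $\Sigma\subset Q=D\times[1-d',\infty)$, where $0<d'<d<\frac12$. We take
  $\chi_2=1$ near $[1-d',\infty)$ and $\chi_2=0$ on $(-\infty,1-d]$, and
  require only $\partial_zU=KU$ on $z=1$.
\end{enumerate}
\end{definition}

In each case $\chi$ vanishes near $Q$, the derivative $\partial_z\chi$
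vanishes on $\partial L$, and $(1-\chi)U$ satisfies both boundary conditions
of $L$. When two domains are compared we use the same $Q$ and $\chi$ for both.

For $K\in\cP$ the \emph{total field} of $U$ is $u=\chi U+w$, where
$w\in H^1(\Om)$ solves
\begin{equation}\label{eq:w}
  \mathfrak a_K(w,\psi)=\int_\Om\psi\,[\Delta,\chi]U
  \qquad(\psi\in H^1(\Om)).
\end{equation}
It is harmonic in $\Om$. The function $\chi u-U=\chi w-(1-\chi^2)U$ lies in
$H^1(L)$, satisfies both boundary conditions of $L$, and solves
\begin{equation}\label{eq:source}
  -\Delta(\chi u-U)=f:=-[\Delta,\chi]u .
\end{equation}
We define the \emph{transition form} on pairs of incident waves by
$T(U',U)=\int_LU'f$.

\begin{lemma}[Elementary properties]\label{lem:elem}
\begin{enumerate}
  \item[\textup{(a)}] The form $T$ is symmetric. It is bounded by the product
  of the norms of $U$ and $U'$ in $H^1(L\cap\supp\nabla\chi)$. For $K<0$ it is
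  real on real waves.
  \item[\textup{(b)}] If $U'$ is modal, then for large $r$
  \begin{equation}\label{eq:wronski}
    T(U',U)=\int_{L\cap\{|x|=r\}}
      \bigl((u-U)\,\partial_rU'-U'\,\partial_r(u-U)\bigr)\,dS .
  \end{equation}
  If $U$ is modal as well, then $u$ solves \eqref{eq:ww}, and neither $u$ nor
  $T(U',U)$ depends on $\chi$ or on the setting.
  \item[\textup{(c)}] If $\Om=L$, then $T=0$. In the lower setting
  $T(\cdot,1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\partial_z\chi=0$ on $\partial L$, the commutator is antisymmetric.
With $w'$ attached to $U'$ by \eqref{eq:w}, this gives
\[
  T(U',U)=\int_Lu\,[\Delta,\chi]U'
   =\int_L\chi U\,[\Delta,\chi]U'+\mathfrak a_K(w',w).
\]
The bound and the reality follow. Exchanging $U$ and $U'$ changes the
right-hand side by $\pm\int_L\nabla(\chi^2-1)\cdot(U\nabla U'-U'\nabla U)$.
This is zero by the divergence theorem, because $U$ and $U'$ satisfy the same
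boundary condition wherever $\chi\ne1$ on $\partial L$.

(b) Formula \eqref{eq:wronski} is Green's identity applied to
\eqref{eq:source}. If $U$ is modal, $\chi U$ satisfies the boundary conditions
of \eqref{eq:ww}, and so does $u$. Two choices of $\chi$ give total fields
differing by an $H^1$ solution of \eqref{eq:ww}, which is zero.

(c) In both cases $w=(1-\chi)U$ solves \eqref{eq:w}. Thus $u=U$ and
$f=\Delta((1-\chi)U)$, and $\int_LU'f=0$ by Green's identity.
\end{proof}

Let $e_0=1$, $e_m=\sqrt2\cos m\theta$ and $e_{-m}=\sqrt2\sin m\theta$ for
$m\ge1$. For $k\in\C$ put
\[
  V_m(k)=J_{|m|}(kr)\,e_m(\theta)\,\varphi(z,k),\qquad
  V(k)g=\sum_mg_mV_m(k)\quad(g\in\ell^2=\ell^2(\mathbb Z)).
\]
Here $\varphi=\cosh kz$, except in the upper setting, where
\[
  \varphi=\cosh k(z-1)+Kk^{-1}\sinh k(z-1).
\]
At a root of \eqref{eq:disp} the latter equals $\cosh kz/\cosh k$. The
$V_m(k)$ are modal when $k$ is a root. In the lower and upper settings they are
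incident waves for every $k\in\C$. We have
\begin{equation}\label{eq:herglotz}
  V(k)g=\frac{\varphi(z,k)}{2\pi}\int_{S^1}e^{ikx\cdot\theta}\,
  \hat g(\theta)\,d\theta,\qquad \hat g=\sum_m(-i)^{|m|}g_me_m .
\end{equation}
The \emph{transition matrix} is
\[
  T(k,k')=\bigl(T(V_m(k),V_{m'}(k'))\bigr)_{m,m'\in\mathbb Z}.
\]
Its entries are $O(C^{|m|+|m'|}/|m|!\,|m'|!)$, locally uniformly in the
parameters. It is therefore a trace class operator on $\ell^2$, holomorphic in
the parameters, and $T(k,k')^\tp=T(k',k)$. Changing the sign of $k$ multiplies
the $m$th row by $(-1)^m$. In the lower and upper settings,
\eqref{eq:herglotz} and Lemma~\ref{lem:elem}(a) give, for some $R$,
\begin{equation}\label{eq:growth}
  \|T(k,k')\|\le C\,\mathsf e(k)\,\mathsf e(k'),\qquad
  \mathsf e(k)=(1+|k|)\,e^{d|\re k|+R|\im k|}.
\end{equation}

\subsection{Positive Frequencies and the Scattering Matrix}

We work here in the general setting. By Appendix~\ref{app:lap} the total
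fields of modal waves continue meromorphically across $(0,\infty)$ from either
half-plane. At a non-exceptional $K>0$ the boundary values $u^+$ from above
and $u^-$ from below are the unique outgoing and incoming total fields. We
write $T^\pm$ for the corresponding forms. Complex conjugation exchanges the
two signs. For a root $k$ we put
\begin{equation}\label{eq:c}
  c(k)=\frac i2\Bigl(\int_0^1\cosh^2kz\,dz\Bigr)^{-1}
      =\frac{ik}{k+\sinh k\cosh k}.
\end{equation}

\begin{lemma}[The jump across the positive axis]\label{lem:jump}
Let $K>0$ be non-exceptional and let $k$ be the positive root. The amplitude
$A(K;\cdot,\cdot)$ and the matrix $T^+(k,k)$ determine each other. For all
roots $q,q'$,
\begin{equation}\label{eq:jump}
  T^+(q,q')-T^-(q,q')=c(k)\,T^-(q,k)\,T^+(k,q')=c(k)\,T^+(q,k)\,T^-(k,q').
\end{equation}
The scattering matrix $S=1+c(k)T^+(k,k)$ is symmetric and unitary. The
outgoing total field of $V(k)g$ is the incoming total field of $V(k)Sg$.
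\end{lemma}

\begin{proof}
Let $R_0^\pm$ be the outgoing and incoming Green operators of $L$. Expand them
in the vertical modes. Their evanescent parts coincide. Their surface parts
have the kernels
\[
  \tfrac12c(k)H_0^{(1)}(k|x-x'|)\cosh kz\cosh kz',\qquad
  -\tfrac12c(k)H_0^{(2)}(k|x-x'|)\cosh kz\cosh kz' .
\]
By \eqref{eq:source} we have $\chi u^+=U+R_0^+f^+$. The asymptotics of
$H_0^{(1)}$ show that $A(K;\theta,\theta')$ is a fixed nonzero multiple of
$T^+(e^{-ik\theta\cdot x}\cosh kz,\,e^{ik\theta'\cdot x}\cosh kz)$. With
\eqref{eq:herglotz} this proves the first assertion.

By the addition theorem for $J_0$,
\[
  \chi u^+=\widetilde U+R_0^-f^+,\qquad
  \widetilde U=U+c(k)\sum_mV_m(k)\,T^+(V_m(k),U).
\]
Thus $u^+$ is the incoming total field of $\widetilde U$, and
$T^+(\cdot,U)=T^-(\cdot,\widetilde U)$. This gives the last assertion and the
first equality in \eqref{eq:jump}. The second follows on exchanging the signs.
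Finally $\bar S=1-c(k)T^-(k,k)$, so \eqref{eq:jump} gives
$\bar SS=S\bar S=1$.
\end{proof}

\subsection{One Common Wave Determines the Domain}

Objects attached to $\Om_j$ carry the index $j$ from now on.

\begin{proposition}[One common wave]\label{prop:schiffer}
Let $\Om_1\ne\Om_2$ be admissible, let $K=-1$, and let $U$ be an incident wave
in any of the three settings. If $T_1(V_m(q),U)=T_2(V_m(q),U)$ for all $m$ and
all roots $q$, then $U$ is constant.
\end{proposition}

\begin{proof}
\emph{The exterior.} The roots are $\pm i\kappa_l$ with $\kappa_l>0$, and the
functions $\cos\kappa_lz$ form an orthogonal basis of $L^2(0,1)$. For large
$|x|$ the difference $u_1-u_2=w_1-w_2$ is an $H^1$ solution of \eqref{eq:ww}.
Its coefficient on $e_m(\theta)\cos\kappa_lz$ is therefore a multiple of the
decaying modified Bessel function. By \eqref{eq:wronski} and the hypothesis,
its Wronskian with $I_{|m|}(\kappa_lr)$ vanishes. So all coefficients vanish.
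By analyticity $u_1=u_2$ in the unbounded component $\cO$ of
$\Om_1\cap\Om_2$, which contains $L\setminus Q$.

\emph{The difference region.} We may assume $\Om_1\not\subset\Om_2$. Since
$\Om_2$ is the interior of its closure, $\Om_1\setminus\overline{\Om_2}$ is a
nonempty open subset of $\Om_1\setminus\cO$. The set $\cO$ has locally finite
perimeter, because $\partial\cO\subset\partial\Om_1\cup\partial\Om_2$. At
almost every point of its reduced boundary $\partial^*\cO$ lying on
$\partial\Om_j$, its normal is, up to sign, that of $\Om_j$. See
\cite[Ch.~5]{EG}.

Let $\psi$ be smooth, with compact support in the interior of $\{\chi=0\}$ and
away from the edges. Near $\supp\psi$ each $u_j$ satisfies the boundary
conditions of $\Om_j$ and is of class $W^{2,p}$ up to the boundary for every
$p<\infty$. The gradients are continuous there, and they agree on
$\overline{\cO}$. Hence the normal derivative of $u_1$ on $\partial^*\cO$
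vanishes almost everywhere in $\{z<1\}$ and equals $-u_1$ on $\{z=1\}$.
Subtracting the Gauss--Green formula on $\cO$ from the weak equation on
$\Om_1$, we get
\[
  \int_{\Om_1\setminus\cO}\nabla u_1\cdot\nabla\psi
  +\int_{\Gamma_1\setminus\partial^*\cO}u_1\psi=0 .
\]
Both domains of integration lie in $Q$. Arcs have zero capacity in $\R^3$, so
the identity extends to a function $\psi\in H^1(\R^3)$ which equals $\bar u_1$
in $\Om_1$ near $Q$. It follows that $\nabla u_1=0$ on an open set, and $u_1$
is a constant $C$.

For large $|x|$ we now have $C-U=w_1$. So $C-U\in H^1(L)$ satisfies both
boundary conditions of $L$ for large $|x|$, and by analyticity everywhere.
Coercivity gives $U=C$.
\end{proof}

Taking $\Om_2=L$, we see that a domain different from $L$ scatters every
nonconstant incident wave at $K=-1$.

\section{From the Surface Channel to the Evanescent Channels}
\label{sec:loops}

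We now continue the data in the frequency. This section uses the general
setting and places no restriction on the perturbations.

\subsection{The Monodromy of the Dispersion Relation}

In the variable $\tau=k^2$, equation \eqref{eq:disp} reads $\Psi(\tau)=K$,
where
\[
  \Psi(\tau)=\sqrt\tau\tanh\sqrt\tau
   =\sum_{l\ge0}\frac{2\tau}{\tau+(l+\frac12)^2\pi^2}.
\]
The series shows that $\im\Psi(\tau)$ has the sign of $\im\tau$, and that
$\Psi'>0$ on the real axis away from the poles. The set $\mathcal C$ of
critical values of $\Psi$ is therefore disjoint from $\R$. For $p\ge1$ put
\[
  \cX_p=\{(K,\tau_1,\dots,\tau_p):K\in\cP\setminus\mathcal C,\
  \Psi(\tau_i)=K,\ \tau_i\ne\tau_l\text{ for }i\ne l\}.
\]

\begin{lemma}[Monodromy]\label{lem:monodromy}
The set $\mathcal C$ is discrete and nonempty. Each $\cX_p$ is a connected
Riemann surface.
\end{lemma}

\begin{proof}
The critical points are given by $k+\sinh k\cosh k=0$, $k\ne0$. They are
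simple, since the derivative $2\cosh^2k$ of the left-hand side does not vanish
at them. At a critical point $K=-\sinh^2k$, and hence
\[
  \tau=\sinh^2k\cosh^2k=K^2-K .
\]
Each critical value thus carries exactly one critical point. The critical
points are discrete, so by the same formula $\mathcal C$ is discrete.

The function $|\tanh k|$ is bounded below on the circles
$|k|=(n+\frac12)\pi$. For $K$ in a bounded set and all large $n$, no root lies
on these circles. Roots therefore cannot escape to infinity, and $\Psi$ is a
covering map over $\C\setminus\mathcal C$. A small loop around a point of
$\mathcal C$ exchanges two roots and fixes the others.

Let $\C_+$ be the upper half-plane. The monodromy group over
$\C_+\setminus\mathcal C$ is generated by transpositions. It is transitive,
because the preimage of $\C_+\setminus\mathcal C$ is $\C_+$ with a discrete
set removed, which is connected. In particular $\mathcal C\ne\varnothing$. A
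transitive group generated by transpositions contains every transposition, so
it is transitive on ordered $p$-tuples of distinct roots. The part of $\cX_p$
over $\C_+$ is thus connected. Every other point is joined to it by lifting a
path in $\cP\setminus\mathcal C$.
\end{proof}

On $\cX_p$ we use local square roots $k_i$ of the $\tau_i$. None of the
identities below depends on their signs. By \eqref{eq:c} the functions
$c(k_i)$ are holomorphic and nowhere zero on $\cX_p$.

\subsection{The Loop Identities}

\begin{theorem}[Loop identities]\label{thm:loops}
Let $\Om_1,\Om_2$ be admissible domains with the same data. Let
$K\in\cP\setminus\mathcal C$ and $p\ge0$, and let $k_0,\dots,k_p$ be roots of
\eqref{eq:disp}, not necessarily distinct. Then the operator
\begin{equation}\label{eq:loops}
  \sum_{\pi\in\mathfrak S_p}
  T_j(k_0,k_{\pi(1)})\,T_j(k_{\pi(1)},k_{\pi(2)})\cdots T_j(k_{\pi(p)},k_0)
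\end{equation}
is the same for $j=1$ and $j=2$. For $p=0$ this operator is $T_j(k_0,k_0)$.
\end{theorem}

\begin{proof}
Fix $n\ge1$ and $1\le i\le n$. On $\cX_n$ consider the trace class block
operators $\bT_j=(T_j(k_l,k_{l'}))_{1\le l,l'\le n}$ on $(\ell^2)^n$. Let
$\mu\in\C^n$ act diagonally on this space, and put
\[
  F(\mu)=\det(1-\mu\bT_1)\det(1-\mu\bT_2)
  \bigl[\bT_1(1-\mu\bT_1)^{-1}-\bT_2(1-\mu\bT_2)^{-1}\bigr]_{ii}.
\]
For a trace class operator $X$ with singular values $s_l$, both $\det(1-X)$
and $\det(1-X)(1-X)^{-1}$ are entire in $X$ and bounded by $\prod(1+s_l)$
\cite[Ch.~IV--V]{GK}. So $F$ is entire in $\mu$, and at each point of $\cX_n$
\begin{equation}\label{eq:mintype}
  \|F(\mu)\|\le C_\eps e^{\eps|\mu|}\qquad\text{for every }\eps>0 .
\end{equation}

\emph{Step 1: one crossing.} Shrink $I$ so that it contains no exceptional
frequency of either domain. Choose $n$ distinct roots over $I$, of which $k_l$
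is the positive one. They continue to a complex neighbourhood of $I$ and define
two open pieces of $\cX_n$, one above $I$ and one below. Let $F^\pm$ be the
boundary values of $F$ from these pieces. Let $\mathbf 1_l$ be the $l$th unit
vector of $\C^n$ and put $\mathbf c=c(k_l)\mathbf 1_l$. By \eqref{eq:jump} the
operator $1-\mathbf c\bT_j^-$ has the inverse $1+\mathbf c\bT_j^+$, and
\[
  \bT_j^+=\bT_j^-(1-\mathbf c\bT_j^-)^{-1},\qquad
  1-\mu\bT_j^+=\bigl(1-(\mu+\mathbf c)\bT_j^-\bigr)(1-\mathbf c\bT_j^-)^{-1}.
\]
Consequently
\begin{equation}\label{eq:shift}
  F^-(\mu+\mathbf c)
  =\det(1-\mathbf c\bT_1^-)\det(1-\mathbf c\bT_2^-)\,F^+(\mu).
\end{equation}

\emph{Step 2: many crossings.} For a multi-index $\beta\in\mathbb N_0^n$ put
$F_\beta=F(\beta_1c(k_1),\dots,\beta_nc(k_n))$. We claim that $F_\beta$
vanishes on $\cX_n$. It continues holomorphically across $I$ from either
piece, and $\cX_n$ is connected. It therefore suffices to show that one of its
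boundary values vanishes on $I$.

For $\beta=0$ take $l=i$ in Step~1. Then
$F_0^+=T_1^+(k_i,k_i)-T_2^+(k_i,k_i)$, which vanishes by Lemma~\ref{lem:jump}.
Suppose that $F_\beta$ vanishes on $\cX_n$, and let $l$ be arbitrary. Then
$F_\beta^+=0$ for the choice of roots in Step~1, and \eqref{eq:shift} gives
$F^-_{\beta+\mathbf 1_l}=0$. The claim follows by induction.

\emph{Step 3: interpolation.} By Jensen's formula, a nonzero entire function
of one variable with the growth \eqref{eq:mintype} has $o(r)$ zeros in the
disc of radius $r$. It cannot vanish on an infinite arithmetic progression.
Applying this to the matrix entries of $F$, one variable at a time, we get
$F(\mu)=0$ for all $\mu$. For small $\mu$ this says that
$\sum_{p\ge0}[\bT_j(\mu\bT_j)^p]_{ii}$ does not depend on $j$. Up to positive
factors, the Taylor coefficients of this series are the operators
\eqref{eq:loops} with $k_0=k_i$ and the other roots taken from the chosen $n$.
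\end{proof}

\subsection{Invisibility}

\begin{theorem}[No invisibility on a band]\label{thm:invisible}
If an admissible domain $\Om$ has the same data as $L$, then $\Om=L$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:elem}(c) and Theorem~\ref{thm:loops}, all the operators
\eqref{eq:loops} of $\Om$ vanish, and so do their boundary values. Let
$K\in I$ be non-exceptional, with positive root $k$ and an imaginary root
$i\kappa$. Put $X=T^+(i\kappa,k)$, so that $XX^\tp=0$. Since $T^+(k,k)=0$,
\eqref{eq:jump} gives $X=T^-(i\kappa,k)$. The waves $i^{-|m|}V_m(i\kappa)$ and
$V_m(k)$ are real. Hence $X=\diag(i^{|m|})X_0$ with $X_0$ real, and
$X_0X_0^\tp=0$ forces $X=0$.

As $\cX_2$ is connected, $T(k_1,k_2)$ vanishes on all of $\cX_2$. The diagonal
blocks vanish by the case $p=0$. Proposition~\ref{prop:schiffer}, with
$U=V_0(q)$ for a root $q$ at $K=-1$, now gives $\Om=L$.
\end{proof}

\section{Perturbations on One Side of the Mid-Depth Plane}
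\label{sec:half}

This section proves Main Theorem~\ref{main:1} by contradiction. Throughout,
$K=-1$, the setting is the lower or the upper one, and
\begin{equation}\label{eq:contra}
  \Om_1\ne\Om_2\ \text{ have the same data.}
\end{equation}
By Theorem~\ref{thm:invisible} neither domain is $L$.

\subsection{Leaving the Dispersion Relation}

\begin{lemma}[Interpolation in the wavenumbers]\label{lem:interp}
The operator \eqref{eq:loops} is independent of $j$ for all
$k_0,\dots,k_p\in\C$.
\end{lemma}

\begin{proof}
Each variable occurs twice in each product. By \eqref{eq:growth}, a matrix
entry $\phi$ of the difference, as a function of one variable, is entire and
bounded by $C\mathsf e(k)^2$. Suppose that it vanishes at all roots. These are
the zeros of $\Phi(k)=k\sinh k+\cosh k$, and they are simple. Then $\phi/\Phi$
is entire, and of exponential type by Lindel\"of's theorem on quotients
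\cite{Le}. On the real axis it is $O((1+|k|)^2e^{(2d-1)|k|})$, and $2d<1$. Its
Fourier transform is thus both compactly supported and analytic, so $\phi=0$.
Starting from Theorem~\ref{thm:loops}, we apply this to each variable in turn.
\end{proof}

It is convenient to sum these identities. Let $\cM$ be the set of real
measures $M$ on $[0,1]$ whose total variation satisfies
$\|M\|\sup_{[0,1]^2}\|T_j\|<1$ for $j=1,2$. For $M\in\cM$ define $T_j^M$ by
the Neumann series for
\begin{equation}\label{eq:TM}
  T_j^M(k,k')=T_j(k,k')+\int T_j(k,q)\,T_j^M(q,k')\,dM(q).
\end{equation}
Like $T_j$, it is entire, real for real arguments, satisfies
$T_j^M(k,k')^\tp=T_j^M(k',k)$ and obeys \eqref{eq:growth}. For $q\in[0,1]$ and
small real $\mu$,
\begin{equation}\label{eq:vary}
  T_j^{M+\mu\delta_q}(k,k')=T_j^M(k,k')
  +\sum_{n\ge0}\mu^{n+1}\,T_j^M(k,q)\,T_j^M(q,q)^n\,T_j^M(q,k').
\end{equation}
Integration of \eqref{eq:loops} against $M$ in $k_1,\dots,k_p$ gives
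$T_1^M(k,k)=T_2^M(k,k)$ for all $k$. We write $T^M(k,k)$ for this common
operator. It is compact and self-adjoint for real $k$. Comparing coefficients
in \eqref{eq:vary} with $k'=k$, and approximating by polynomials on the
spectrum, we obtain
\begin{equation}\label{eq:proj}
  T_1^M(k,q)\,P\,T_1^M(q,k)=T_2^M(k,q)\,P\,T_2^M(q,k)
  \qquad(k\in\C,\ q\in[0,1]).
\end{equation}
Here $P$ is the identity, or the spectral projection of $T^M(q,q)$ for
finitely many nonzero eigenvalues.

\subsection{The Rotations and the Upper Half of the Layer}

\begin{lemma}[Rotations]\label{lem:rot}
Assume \eqref{eq:contra}. Let $M\in\cM$ and $t\in[0,1]$. Let $P\ne0$ be the
spectral projection of $T^M(t,t)$ for finitely many nonzero eigenvalues, and
write $P=\xi\xi^\tp$ with a real isometry $\xi:\R^n\to\ell^2$. There is a
meromorphic matrix function $W$, with values in $SO(n)$ on the real axis, such
that
\[
  T_2^M(s,t)\,\xi=T_1^M(s,t)\,\xi\,W(s),\qquad W(t)=1 .
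\]
No nonzero vector is fixed by all $W(s)$. In particular $T^M(t,t)$ has no
simple nonzero eigenvalue.
\end{lemma}

\begin{proof}
Put $B_j(s)=T_j^M(s,t)\xi$. Then $B_1(t)=B_2(t)$ is injective, so $B_1(s)$ is
injective for real $s$ outside a discrete set. By \eqref{eq:proj} we have
$B_1B_1^\tp=B_2B_2^\tp$. Hence $B_2=B_1W$ with the orthogonal matrix
$W=(B_1^\tp B_1)^{-1}B_1^\tp B_2$. This function is meromorphic and $W(t)=1$,
so $\det W=1$.

Suppose that $W(s)v=v$ for all $s$, and put $g=\xi v$. Then
$T_j^M(\cdot,t)g$ does not depend on $j$, and neither does the incident wave
\[
  U=V(t)g+\int V(q)\,T_j^M(q,t)g\,dM(q).
\]
By \eqref{eq:TM}, $T_j(V_m(s),U)$ is the $m$th component of $T_j^M(s,t)g$.
Proposition~\ref{prop:schiffer} shows that $U$ is constant. In the upper
setting this means $U=0$, and in the lower setting Lemma~\ref{lem:elem}(c)
applies. In both cases $T^M(t,t)g=0$, so $v=0$. The last assertion follows
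because $SO(1)=\{1\}$.
\end{proof}

\begin{theorem}[Uniqueness above mid-depth]\label{thm:upper}
Two admissible domains with perturbations in $\{z>\frac12\}$ and with the same
data are equal.
\end{theorem}

\begin{proof}
Assume \eqref{eq:contra} and use the upper setting. We have $V_0(0)=2-z$ and
$V_m(0)=0$ for $m\ne0$. So only the $(0,0)$ entry of $T^M(0,0)$ can be nonzero,
and by Lemma~\ref{lem:rot} it vanishes for every $M\in\cM$. Take
$M=\mu\delta_q$ and differentiate at $\mu=0$. By \eqref{eq:vary},
\[
  \sum_m T_1(V_m(q),2-z)^2=0\qquad(q\in[0,1]).
\]
The terms are squares of real numbers. Hence $T_1(V_m(q),2-z)=0$ for all $m$
and, by analyticity, for all $q\in\C$. This contradicts
Proposition~\ref{prop:schiffer} for the pair $\Om_1\ne L$.
\end{proof}

\subsection{The Long-Wave Clusters}

For the rest of the section we use the lower setting. Put $\deg0=2$ and
$\deg m=|m|$ for $m\ne0$, and let $\Lambda(k)=\diag(k^{\deg m})$. Let $E_n$ be
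the coordinate projection onto $\{m:\deg m=n\}$. We use the same letter for
the inclusion of its range. Then
\begin{equation}\label{eq:ranks}
  \operatorname{rank}E_2=3,\qquad \operatorname{rank}E_n=2\quad(n\ge1,\ n\ne2).
\end{equation}
The waves $k^{-2}(V_0(k)-1)$ and $k^{-|m|}V_m(k)$, $m\ne0$, are entire and
even in $k$. At $k=0$ they are linearly independent homogeneous harmonic
polynomials of degree $\deg m$. Since $T_j(\cdot,1)=0$, we can write
\[
  T_j^M(k,k')=\Lambda(k)\,\wT_j^M(k,k')\,\Lambda(k'),
\]
where $\wT_j^M$ is a bounded operator, entire and even in each variable. The
operator $\Pi^M=\wT_j^M(0,0)$ does not depend on $j$. Put
$E_{\le n}=E_1+\dots+E_n$. We call $M$ \emph{$n$-regular} if
$E_{\le l}\Pi^ME_{\le l}$ is invertible on $\Ran E_{\le l}$ for all $l\le n$.

\begin{lemma}[Regular measures]\label{lem:regular}
Some $M\in\cM$ is $n$-regular for every $n$.
\end{lemma}

\begin{proof}
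Take $dM=\mu\,dq$. For real $g\ne0$ of finite support,
\[
  \frac{d}{d\mu}\Big|_{\mu=0}g^\tp\Pi^Mg
  =\int_0^1\|\Lambda(q)\wT_1(q,0)g\|^2\,dq .
\]
The vector under the norm has the components $T_1(V_m(q),U)$, where $U$ is a
nonconstant polynomial. By Proposition~\ref{prop:schiffer} for the pair
$\Om_1\ne L$, it does not vanish identically. So the derivative is positive,
and the analytic function $\mu\mapsto\det(E_{\le n}\Pi^ME_{\le n})$ is not
identically zero. Only countably many $\mu$ have to be excluded.
\end{proof}

\begin{lemma}[Clusters]\label{lem:cluster}
Let $M$ be $n$-regular. There are projections $P_1(t),\dots,P_n(t)$,
holomorphic near $t=0$, with $P_l(0)=E_l$. For small $t>0$ they are spectral
projections of $T^M(t,t)$ for disjoint sets of nonzero eigenvalues. The
eigenvalues belonging to $P_l(t)$ are of exact order $t^{2l}$, and
\begin{equation}\label{eq:tail}
  \bigl(1-P_1(t)-\dots-P_n(t)\bigr)\Lambda(t)=O(t^{n+1}).
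\end{equation}
\end{lemma}

\begin{proof}
Fix $l\le n$. Write $E=E_{\le l}$, $\Lambda=\Lambda(t)$, $\wT=\wT^M_1(t,t)$ and
$X=\Lambda\wT\Lambda$. Inverses are taken on $\Ran E$. The operator
$\wT-\wT E(E\wT E)^{-1}E\wT$ is annihilated by $E$ on both sides, and
$(1-E)\Lambda=O(t^{l+1})$. Therefore
\[
  X=B\,(\Lambda E\wT E\Lambda)\,B^\tp+O(t^{2l+2}),\qquad
  B=\Lambda\wT E(E\wT E)^{-1}(\Lambda E)^{-1}=E+O(t).
\]
The middle factor has an inverse of norm $O(t^{-2l})$. So $X$ has exactly
$\operatorname{rank}E$ eigenvalues of modulus at least $ct^{2l}$, and all its
other eigenvalues are $O(t^{2l+2})$. Let $P_{\le l}$ be the spectral
projection for the former. Then
\[
  (1-P_{\le l})\Lambda\wT E=(1-P_{\le l})X(\Lambda E)^{-1}=O(t^{l+2}).
\]
Since $\Lambda\wT E=\Lambda E(E\wT E)+O(t^{l+1})$, we obtain
$(1-P_{\le l})\Lambda E=O(t^{l+1})$. This gives \eqref{eq:tail}. It also gives
$(1-P_{\le l})E=O(t)$, and so $P_{\le l}\to E$, the ranks being equal.

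Put $P_l=P_{\le l}-P_{\le l-1}$ with $P_{\le0}=0$, and suppose that
$P_{\le l-1}$ is holomorphic near $0$. Then $t^{-2l}X(1-P_{\le l-1})$ is
meromorphic and bounded for small $t>0$, hence holomorphic at $0$. Its value
there has exactly $\operatorname{rank}E_l$ nonzero eigenvalues. The Riesz
projection for this group of eigenvalues is holomorphic and equals $P_l$.
\end{proof}

\subsection{The Lower Half of the Layer}

\begin{theorem}[Uniqueness below mid-depth]\label{thm:lower}
Two admissible domains with perturbations in $\{z<\frac12\}$ and with the same
data are equal.
\end{theorem}

\begin{proof}
Assume \eqref{eq:contra}. Fix $M$ as in Lemma~\ref{lem:regular} and drop it
from the notation. Let $\xi(t)=P_2(t)E_2(E_2P_2(t)E_2)^{-1/2}$. This is an
orthonormal frame of $\Ran P_2(t)$, holomorphic near $0$, with $\xi(0)=E_2$.
We argue with small $s,t>0$. Identities between holomorphic functions then
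extend by continuation.

\emph{Step 1: the triple eigenvalue.} A real symmetric $3\times3$ matrix
without a simple eigenvalue is scalar. By Lemma~\ref{lem:rot} and
\eqref{eq:ranks}, $\Ran P_2(t)$ is therefore an eigenspace of $T(t,t)$. Replace
$M$ by $M+\mu\delta_s$. By the same lemma no simple eigenvalue may split off.
First-order perturbation theory and \eqref{eq:vary} then give
\begin{equation}\label{eq:gamma}
  \xi(t)^\tp\,T_j(t,s)\,T_j(s,t)\,\xi(t)=\gamma(s,t)\cdot1
\end{equation}
with a scalar function $\gamma$. By \eqref{eq:proj} it does not depend on $j$.
Moreover $\gamma(t,t)>0$.

\emph{Step 2: the axis.} Let $W(s,t)\in SO(3)$ be the rotation which
Lemma~\ref{lem:rot} attaches to $\xi(t)$. By its defining formula and
\eqref{eq:gamma}, $\gamma W$ is holomorphic near $(0,0)$. Put
\[
  Y_j(s,t)=(1-P_2(s))\,T_j(s,t)\,\xi(t),\qquad Z=W+W^\tp-(\tr W-1)\cdot1 .
\]
If $W$ is the rotation through the angle $\vartheta$ about the unit vector $v$,
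then $Z=2(1-\cos\vartheta)vv^\tp$. We claim that
\begin{equation}\label{eq:axis}
  Y_1Z=0 .
\end{equation}

Fix $n\ge2$. For $l\le n$ with $l\ne2$, apply Lemma~\ref{lem:rot} at the point
$s$ to an orthonormal frame $\eta_l$ of $\Ran P_l(s)$, and transpose. This
gives
\[
  \eta_l^\tp T_2(s,t)=W_l^\tp\,\eta_l^\tp T_1(s,t),\qquad W_l\in SO(2).
\]
For fixed $s$ we have $W_l\ne1$ except on a discrete set of $t$. Let
$y=T_1(s,t)\xi(t)v=T_2(s,t)\xi(t)v$. Then $\eta_l^\tp y$ is fixed by a
nontrivial rotation of the plane, so $P_l(s)y=0$. Since $y$ is $\Lambda(s)$
applied to a bounded vector, \eqref{eq:tail} yields
\[
  Y_1v=\bigl(1-P_1(s)-\dots-P_n(s)\bigr)y=O(s^{n+1}).
\]
This holds uniformly on a dense subset of a square $(0,t_n)^2$. The function
$\gamma Y_1Z$ is holomorphic in a neighbourhood of $(0,0)$ which does not
depend on $n$, and it is divisible by $s^{n+1}$ for every $n$. This proves
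\eqref{eq:axis}.

We have $Y_2=Y_1W$, and $Y_2^\tp Y_2=Y_1^\tp Y_1$ by \eqref{eq:proj}. So
$Y_1^\tp Y_1$ commutes with $W$. The function $\tr W$ equals $3$ on the
diagonal $s=t$, and is not identically $3$ by Lemma~\ref{lem:rot}. On a dense
set the angle $\vartheta$ is therefore neither $0$ nor $\pi$. There a symmetric
matrix commuting with $W$ is scalar on $v^\perp$. With \eqref{eq:axis} and
continuity we conclude that
\begin{equation}\label{eq:eig}
  Y_j^\tp Y_j\ \text{ has the eigenvalues }0,\lambda,\lambda
  \ \text{ for some }\lambda=\lambda(s,t)\ge0 .
\end{equation}

\emph{Step 3: an entire frame.} Put $C=-(E_1\Pi E_1)^{-1}E_1\Pi E_2$ and
\[
  a_j(k)=\Lambda(k)\wT_j(k,0)E_1,\qquad
  b_j(k)=\Lambda(k)\wT_j(k,0)(E_2+E_1C).
\]
These are the responses to two linear and three quadratic incident waves. They
are entire and of exponential type, by \eqref{eq:growth} and Cauchy's estimate
in $k'$.

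We have $\Lambda(t)\xi(t)=t^2(E_2+E_1\xi'(0))+O(t^3)$. The $E_1$ component of
the relation $T(t,t)\xi(t)=O(t^4)$ shows that $E_1\xi'(0)=C$. Hence
$t^{-2}T_j(s,t)\xi(t)\to b_j(s)$ as $t\to0$, and \eqref{eq:gamma} gives
\begin{equation}\label{eq:N}
  b_j(k)^\tp b_j(k)=N(k)\cdot1 ,
\end{equation}
with an entire function $N$ independent of $j$. The Schur complement
$E_2\Pi(E_2+E_1C)$ is invertible, so $N(s)>0$ for small $s>0$. The proofs of
\eqref{eq:gamma} and \eqref{eq:N} used only that $M$ is $2$-regular.

Now exchange $s$ and $t$ in \eqref{eq:gamma}, so that $T_j(t,s)\xi(s)$ has a
scalar Gram matrix, and let $t\to0$. Since $\wT_j$ is even, the $E_1$
component of $T_j(t,s)\xi(s)$ is $t\,a_j(s)^\tp\xi(s)+O(t^3)$. The other
components are $O(t^2)$. A scalar $3\times3$ matrix of rank at most two
vanishes, so
\begin{equation}\label{eq:aperp}
  a_j(s)^\tp\xi(s)=0 .
\end{equation}
It follows that $T_j(t,s)\xi(s)=t^2E_2\,b_j(s)^\tp\xi(s)+O(t^3)$. Thus the
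square matrix $b_j^\tp\xi$ is a multiple of an orthogonal one. Together with
\eqref{eq:N}, this shows that
\[
  (1-P_2(s))\,b_j(s)=\lim_{t\to0}t^{-2}Y_j(s,t)
\]
has a scalar Gram matrix. By \eqref{eq:eig} that matrix is singular, so it is
zero. Hence $N(s)^{-1/2}b_j(s)$ is an orthonormal frame of $\Ran P_2(s)$, for
each $j$.

\emph{Step 4: the cluster decouples.} For small $\mu$ the measure
$M+\mu\delta_s$ is $2$-regular, so \eqref{eq:N} holds for it. By
\eqref{eq:vary}, the derivative of $b_j(t)$ at $\mu=0$ is
$T_j(t,s)b_j(s)+a_j(t)\dot C$, where $\dot C$ is the derivative of $C$. We have
$b_j(t)^\tp a_j(t)=0$ by \eqref{eq:aperp} and Step~3. Differentiating
\eqref{eq:N} at $k=t$, we find that the symmetric part of
$b_j(s)^\tp T_j(s,t)b_j(t)$ is scalar.

In the orthonormal frames of Step~3, the matrix of $P_2(s)T_j(s,t)P_2(t)$ is
thus $\sigma\cdot1+B$, with $\sigma$ real and $B$ real antisymmetric. By
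\eqref{eq:gamma}, $Y_j^\tp Y_j$ is orthogonally conjugate to
$(\gamma-\sigma^2)\cdot1-B^\tp B$. The eigenvalues of $B^\tp B$ are
$0,\|B\|^2,\|B\|^2$, so the \emph{smallest} eigenvalue of $Y_j^\tp Y_j$ is at
least double. By \eqref{eq:eig} we get $Y_j=0$, and then $B=0$. Therefore
\begin{equation}\label{eq:sector}
  N(s)\,T_j(s,t)\,b_j(t)=\rho(s,t)\,b_j(s)\qquad(s,t\in\C),
\end{equation}
where $\rho\cdot1=b_j(s)^\tp T_j(s,t)b_j(t)$ is entire. The function $\rho$
does not depend on $j$. Indeed $\rho^2=N(s)N(t)\gamma$ by \eqref{eq:gamma},
and $\rho(t,t)$ is $N(t)$ times the common nonzero triple eigenvalue.

\emph{Step 5: Liouville's theorem.} By Step~3 we have $b_2=b_1\Theta$, where
$\Theta=b_1^\tp b_2/N$ is meromorphic on $\C$ and $\Theta^\tp\Theta=1$. The
function $\Theta$ is even and real on $\R$, hence real on $i\R$. On both axes
it is a real orthogonal matrix, so it is bounded there and has no pole at $0$.

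Let $t_*\ne0$, and write $b_j(t)=(t-t_*)^{n_j}\beta_j(t)$ with $\beta_j$
holomorphic and $\beta_j(t_*)\ne0$. If $T_j(\cdot,t_*)g$ vanishes identically,
then by \eqref{eq:TM} the same is true with $M=0$.
Proposition~\ref{prop:schiffer} for the pair $\Om_j\ne L$ then makes $V(t_*)g$
constant, which forces $g=0$. So $T_j(\cdot,t_*)\beta_j(t_*)$ does not vanish
identically. By \eqref{eq:sector}, $n_j$ is the exact power of $t-t_*$
dividing $\rho$. In particular $n_1=n_2$. After division by this power,
\[
  N(s)\,T_1(s,t_*)\,\beta_1(t_*)=\rho_*(s)\,b_1(s),\qquad \rho_*\not\equiv0 .
\]
The right-hand side is injective for some $s$, so $\beta_1(t_*)$ is injective.
The relation $\beta_2=\beta_1\Theta$ now shows that $\Theta$ is holomorphic at
$t_*$.

Thus $\Theta$ is entire. It is of exponential type, being a quotient of such
functions, and it is bounded on both axes. By the Phragm\'en--Lindel\"of
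principle in the four quadrants it is bounded, hence constant. Multiplying
\eqref{eq:sector} for $j=2$ by $\Theta^{-1}$, we obtain
$T_2(s,t)b_1(t)=T_1(s,t)b_1(t)$. This says that $W(s,t)=1$ for all $s$, which
contradicts Lemma~\ref{lem:rot}.
\end{proof}

\begin{remark}[The role of the mid-depth plane]
The inequality $d<\frac12$ is needed only in Lemma~\ref{lem:interp}. The zeros
of $\Phi$ determine entire functions of exponential type which grow on the real
axis at a rate less than $1$. Each wavenumber enters \eqref{eq:loops} twice, so
the rate at hand is $2d$.
\end{remark}

\section{Generic Perturbations of Arbitrary Height}
\label{sec:generic}

Without Lemma~\ref{lem:interp} the wavenumbers must remain roots of
\eqref{eq:disp}. We show that Theorem~\ref{thm:loops} still gives uniqueness
under three conditions on one of the two domains, and that these conditions
are generic. The setting is the general one.

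\subsection{A Criterion for Uniqueness}

Fix a non-exceptional frequency $K_0>0$ of $\Om$, with positive root $k$ and
an imaginary root $i\kappa$. Fix also $K_*\in\mathcal C$, and let $k_*$ be the
double root at $K_*$. At $K_0$ we have the scattering matrix $S$ and the
operator $X=T^+(i\kappa,k)$. Since $S$ is symmetric and unitary and $S-1$ is
compact, there is a real orthonormal basis $(g_n)$ of $\ell^2$ with
$Sg_n=\sigma_ng_n$. The conditions are these.
\begin{enumerate}
  \item[(N1)] $\sigma_n\ne1$ for all $n$.
  \item[(N2)] $\sigma_n^2\ne\sigma_l^2$ and $(Xg_n)^\tp Xg_l\ne0$ for all
  $n\ne l$.
  \item[(N3)] $T(k_*,k_*)\ne0$ at the frequency $K_*$.
\end{enumerate}

\begin{proposition}[The criterion]\label{prop:crit}
If $\Om_1$ satisfies \textup{(N1)--(N3)} and an admissible domain $\Om_2$ has
the same data, then $\Om_1=\Om_2$.
\end{proposition}

\begin{proof}
Continue $k$, $\kappa$, $S$ and $X_j$ to $K$ near $K_0$. Then $S$ and $X_1$ are
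holomorphic and $X_2$ is meromorphic. By Theorem~\ref{thm:loops},
\[
  X_1^\tp X_1=X_2^\tp X_2,\qquad X_1S^pX_1^\tp=X_2S^pX_2^\tp\quad(p\ge0).
\]
The second identity extends from the powers of $S$ to its resolvent, and hence
to its Riesz projections. Each $\sigma_n$ is simple and isolated. Its Riesz
projection near $K_0$ is $g_n(K)g_n(K)^\tp$ with $g_n(K)$ holomorphic. It
follows that $X_2g_n(K)=\eps_nX_1g_n(K)$ near $K_0$, with a constant sign
$\eps_n$. The first identity and (N2) show that all $\eps_n$ are equal, say to
$\eps$.

If $X_2-\eps X_1$ were not identically zero, its leading Laurent coefficient
at $K_0$ would annihilate the basis $(g_n)$. Hence $X_2=\eps X_1$ near $K_0$.
By Lemma~\ref{lem:monodromy},
\[
  T_2(k_1,k_2)=\eps\,T_1(k_1,k_2)\qquad\text{on }\cX_2 .
\]
Let $K\to K_*$, with $k_1$ and $k_2$ the two roots tending to $k_*$. This gives
$T_2(k_*,k_*)=\eps T_1(k_*,k_*)$. The case $p=0$ of Theorem~\ref{thm:loops}
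gives in the limit $T_2(k_*,k_*)=T_1(k_*,k_*)$. So $\eps=1$ by (N3). All
transition matrices at $K=-1$ now agree, and Proposition~\ref{prop:schiffer}
applies with $U=V_0(q)$ for any root $q$.
\end{proof}

\subsection{The Criterion Is Generic}

\begin{theorem}[Generic uniqueness]\label{thm:generic}
Let $\Om$, $D'$, $\mathfrak B$ and $\Om_h$ be as in Main
Theorem~\ref{main:2}. For $h$ in a residual subset of a small ball about $0$
in $\mathfrak B$, the domain $\Om_h$ satisfies \textup{(N1)--(N3)}. It is
therefore determined by its data among all admissible domains.
\end{theorem}

\begin{proof}
\emph{Step 1: the variation formula.} Choose $\chi$ to vanish above a
neighbourhood of $D\cup D'$. Pull the problem back to $\Om$ by the map
$(x,z)\mapsto(x,z+(1-z)h(x))$. The form $\mathfrak a_{K_*}$ and the truncated
form of Appendix~\ref{app:lap} at $K_0$ then depend analytically on $h$. In
particular $K_0$ stays non-exceptional for small $h$. By the formula for $T$
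in the proof of Lemma~\ref{lem:elem}, the derivative of $T(U',U)$ is minus the
derivative of the form, evaluated on the total fields $u,u'$. Integration by
parts gives Hadamard's formula
\begin{equation}\label{eq:hadamard}
  \dot T(U',U):=\frac{d}{d\eps}\Big|_{\eps=0}T_{h+\eps\eta}(U',U)
  =\int_{D'}\eta(x)\,(\nabla u\cdot\nabla u')(x,h(x))\,dx .
\end{equation}

Suppose that $h\in C_c^\infty(\operatorname{int}D')$. The bed is then flat on
a collar of $\partial D'$, and this collar is joined to infinity within the
flat part of the bed. Total fields are real analytic there. So if a finite sum
of integrals \eqref{eq:hadamard} vanishes for all
$\eta\in C_c^\infty(\operatorname{int}D')$, its density vanishes on the bed for
all large $|x|$.

We shall test this against the following asymptotics. For a real eigenvector
$g$ of $S$, with eigenvalue $\sigma=\zeta^2$, write the outgoing total field
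of $V(k)g$ as $\zeta u_g$. By Lemma~\ref{lem:jump} the function $u_g$ is real.
If $\sigma\ne1$, the entries of $g$ decay factorially, so $\hat g$ is analytic.
Stationary phase in \eqref{eq:herglotz} and the form of $R_0^+$ give, on the
bed,
\begin{equation}\label{eq:asy1}
  u_g=\sqrt{\frac{2}{\pi kr}}\;
  \re\bigl(\zeta\hat g(\theta)e^{i(kr-\pi/4)}\bigr)+O(r^{-3/2}).
\end{equation}
For $y$ with analytic $\hat y$, the total field $v_y$ of $V(i\kappa)y$
satisfies, by Laplace's method,
\begin{equation}\label{eq:asy2}
  v_y=(2\pi\kappa r)^{-1/2}e^{\kappa r}\bigl(\hat y(-\theta)+O(r^{-1})\bigr).
\end{equation}
Here $-\theta$ is the antipodal direction. Both expansions may be
differentiated once.

\emph{Step 2: condition \textup{(N1)}.} Let $P(h)$ be the orthogonal
projection onto $\ker(S_h-1)$. For each $y\in\ell^2$,
\[
  \|P(h)y\|=\inf_n\bigl\|\bigl(1+n(S_h-1)^*(S_h-1)\bigr)^{-1}y\bigr\|
\]
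is upper semicontinuous in $h$, hence continuous at the points of a residual
set. Use a countable dense set of $y$ and polarize. We find that $P$ is weakly,
and so strongly, continuous at each $h$ in a residual set.

At such an $h$ let $g$ be real with $S_hg=g$, and put
$g_\eps=P(h+\eps\eta)g$. Since $g^\tp(S_h-1)=0$,
\[
  0=g^\tp(S_{h+\eps\eta}-1)g_\eps=\eps\,g^\tp\dot Sg_\eps+O(\eps^2).
\]
Hence $g^\tp\dot Sg=0$ for every $\eta$. By \eqref{eq:hadamard}, $\nabla u_g$
vanishes on the bed over $D'$. Uniqueness for the Cauchy problem makes $u_g$
constant, and the condition on the free surface makes it zero. Then $V(k)g$ is
outgoing, so $g=0$. This is (N1).

\emph{Step 3: condition \textup{(N3)}.} The condition is open. Suppose that it
fails in a neighbourhood of some $h\in C_c^\infty(\operatorname{int}D')$. Take
$U=e^{ik_*x_1}\cosh k_*z$, which is a locally uniformly convergent series in
the $V_m(k_*)$. Then $\dot T(U,U)=0$, so $\nabla u\cdot\nabla u=0$ on the bed
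near infinity. There $\nabla(u-U)$ is bounded, while
$\nabla U=(ik_*e^{ik_*x_1},0,0)$ is unbounded because $k_*\notin\R$. This is a
contradiction, so (N3) holds on a dense open set.

\emph{Step 4: separation of the eigenvalues.} For $\delta>0$ let
$\mathcal G_\delta$ be the set of $h$ for which (N2) holds among the finitely
many eigenvalues with $|\sigma_n-1|\ge\delta$. It is open. To prove that it is
dense, we start from $h\in C_c^\infty(\operatorname{int}D')$ and make finitely
many arbitrarily small perturbations in this class. We work with the
eigenvalues satisfying $|\sigma_n-1|>\delta'$, where $0<\delta'<\delta$ and
no eigenvalue lies at distance exactly $\delta'$ from $1$.

Let $g_n,g_l$ be two of the corresponding eigenvectors. By
\eqref{eq:hadamard},
\[
  \sigma_n^{-1}g_n^\tp\dot Sg_n=c(k)\int_{D'}\eta\,|\nabla u_{g_n}|^2dx .
\]
Suppose that this equals the same quantity for $g_l$, for every $\eta$. By
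Step~1 and \eqref{eq:asy1} we get $\sigma_n\hat g_n^2=\sigma_l\hat g_l^2$.
The two analytic functions $\hat g_n,\hat g_l$ are then proportional, contrary
to their orthogonality. So the two quantities differ for some $\eta$. If
$\sigma_n=\sigma_l$, this perturbation splits the multiple eigenvalue. If both
eigenvalues are simple and $\sigma_n=-\sigma_l$, it destroys that relation.
After finitely many steps the squares are distinct.

\emph{Step 5: the couplings.} Put $y_n=Xg_n$. For $y\ne0$ of finite support,
the derivative of $y^\tp y_n$ is $y^\tp\dot Xg_n+y^\tp X\dot g_n$. The first
term has the density $\zeta_n\nabla u_{g_n}\cdot\nabla v_y$. By first-order
perturbation theory the second term equals $\tilde y^\tp\dot Sg_n$ for a
vector $\tilde y\in\ell^2$ independent of $\eta$, so its density is bounded at
infinity. By \eqref{eq:asy1} and \eqref{eq:asy2} the sum of the densities is
unbounded. We may therefore arrange that $y_n\ne0$ for each $n$ in question.

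By \eqref{eq:jump} we have $y_n=\sigma_nT^-(i\kappa,k)g_n$. Hence the $m$th
entry of $y_n$ is $i^{|m|}\zeta_n$ times a real number, and
$\hat y_n(-\theta)=\zeta_nF_n(\theta)$ with $F_n\not\equiv0$ real and analytic.
The derivative of $y_n^\tp y_l$ has the density
\[
  \zeta_n\nabla u_{g_n}\cdot\nabla v_{y_l}
  +\zeta_l\nabla u_{g_l}\cdot\nabla v_{y_n}+O(1).
\]
Suppose that it vanishes near infinity. The terms of size $r^{-1}e^{\kappa r}$
then give
\[
  \zeta_n\hat g_nF_l+\zeta_l\hat g_lF_n=0 .
\]
So $\zeta_n\hat g_n/(\zeta_l\hat g_l)$ is real almost everywhere on $S^1$.
Multiply its values at $\theta$ and $-\theta$, and use that
$\hat g(-\theta)=\overline{\hat g(\theta)}$ for real $g$. It follows that
$\sigma_n/\sigma_l$ is real, contrary to $\sigma_n^2\ne\sigma_l^2$. A small
perturbation therefore makes $y_n^\tp y_l\ne0$, and $\mathcal G_\delta$ is
dense.

The intersection of the sets $\mathcal G_{1/n}$ with the sets of Steps~2 and~3
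is residual, and (N1)--(N3) hold on it. Proposition~\ref{prop:crit} completes
the proof.
\end{proof}

\appendix

\section{Continuation across the Positive Axis}
\label{app:lap}

The following fact is standard in the theory of water waves, and we include
the argument. At $K>0$ a solution is \emph{outgoing} if, for large $|x|$, it is
the sum of an $H^1$ function orthogonal to $\cosh kz$ on vertical lines and of
$v(x)\cosh kz$, where $v$ solves $(\Delta+k^2)v=0$ and satisfies the Sommerfeld
condition. It is \emph{incoming} if its conjugate is outgoing.

\begin{lemma}[Meromorphic continuation]
Let $\Om$ be admissible. Consider the inverse of $\mathfrak a_K$ as an
operator from compactly supported $L^2$ functions to
$H^1_{\mathrm{loc}}(\overline\Om)$. It continues meromorphically across
$(0,\infty)$ from each half-plane $\pm\im K>0$. For $K>0$ outside a discrete
exceptional set, the continuations are holomorphic and give the unique
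outgoing and the unique incoming solution respectively.
\end{lemma}

\begin{proof}
Fix $K_0>0$, and fix $r$ so large that $\Sigma$ and the source lie in
$\{|x|<r\}$. Continue the positive root $k$ to $K$ near $K_0$, so that
$\im k>0$ for $\im K>0$. Let $P_K$ be the projection onto $\cosh kz$ in the
vertical variable, taken with respect to the bilinear pairing. It is
holomorphic in $K$ and splits the form $\mathfrak a_K$ on $L\cap\{|x|>r\}$.

On $\Ran(1-P_{K_0})$ the form is coercive, since all remaining roots are
imaginary. This persists for $K$ near $K_0$, the ranges being identified by
$1-P_K$. The corresponding part of the exterior Dirichlet-to-Neumann map on
$|x|=r$ is therefore holomorphic near $K_0$, and it is nonnegative at $K_0$. On
$\Ran P_K$ the outgoing map acts on $e_m$ as multiplication by
\[
  -k\,(H^{(1)}_{|m|})'(kr)\big/H^{(1)}_{|m|}(kr)=|m|/r+O(1),
\]
and it is holomorphic near $K_0$ as well.

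Add the resulting boundary form to $\mathfrak a_K$ on
$H^1(\Om\cap\{|x|<r\})$. This truncated form is holomorphic in $K$, and it is
coercive up to a compact term. For $\im K>0$ it represents the problem in
$H^1(\Om)$ and is invertible. For real $K$ it represents the outgoing problem.
By the analytic Fredholm theorem its inverse is meromorphic near $K_0$. The
incoming case follows by conjugation.
\end{proof}

\end{document}
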